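\documentclass[a4paper,11pt]{amsart}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb, amsmath, amsthm, bbm}
\usepackage[margin=30mm]{geometry}

\def \To{\longrightarrow}
\def \Hom{\operatorname{Hom}}
\def \Vec{\operatorname{Vec}}
\def \sgn{\operatorname{sgn}}
\def \H{\operatorname{H}}
\def \R{\mathcal{R}}
\def \Z{\mathbb{Z}}
\def \Q{\mathbb{Q}}
\def \F{\mathbb{F}}
\def \k{\mathbbm{k}}
\def \o{\omega}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{ON HIGHER BRAIDED LINEAR GR-CATEGORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give explicit formulae for a complete set of representatives of the normalized Eilenberg--Mac Lane cocycles on a finitely generated abelian group, for every level, every degree and every coefficient group. We use them to list all the braidings, ordinary and higher, that a given cocycle admits.
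\end{abstract}

\section{Introduction}
In this paper $\k$ is an algebraically closed field of characteristic zero and $\k^*$ is its group of units. The letter $M$ stands for an abelian group of coefficients with trivial action, and $M[e]$ for the kernel of multiplication by $e$ on $M$. Our sources are \cite{em1,em2} for bar constructions and \cite{js,dn} for braided categories and 2-categories.

Let $G$ be an abelian group. The $n$-fold bar construction $B^nG$ is a complex with the homology of $K(G,n)$, and its cocycles are the \emph{normalized cocycles of level $n$} on $G$. The monoidal, braided and symmetric structures on the category $\Vec_G$ of $G$-graded spaces are the $\k^*$-valued cocycles whose level and degree $(n,d)$ are $(1,3)$, $(2,4)$ and $(3,5)$. The pairs $(1,4)$, $(2,5)$, $(3,6)$ and $(4,7)$ give monoidal, braided, sylleptic and symmetric 2-categorical analogues \cite{dn}. In general, passing from $(n,d)$ to $(n+1,d+1)$ adds one layer of commutativity. To compute in any of these structures one needs an actual cocycle, and the cohomology class is not enough.

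For finite $G$, Huang, Liu and Ye \cite{hly} wrote down representatives for $(n,d)=(1,3)$ and determined their braidings. Huang, Wan and Ye \cite{hwy} then treated level one in all degrees. The case $(2,4)$ is Quinn's formula \cite{q}, which Braunling \cite{br} extended to direct sums of cyclic groups and, in a less explicit form, to arbitrary groups with divisible coefficients. At higher levels the cohomology \emph{groups} have been known since Cartan and Moore \cite{ca,mo}, who introduced the small complexes that we use. Meynet and Riedel G{\aa}rding \cite{mr} recently developed their method further and computed the suspension maps between these groups for all finitely generated $G$; they leave aside the translation into simplicial cochains. Homological perturbation provides algorithms for comparison maps \cite{re}, and there are cochain formulae for particular operations, such as Steenrod and Pontryagin powers \cite{km,hkz}. To our knowledge, no complete list of cocycles for all $(n,d)$ has been given.

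Our main result, Proposition \ref{main}, is such a list, for all finitely generated $G$ and all $M$. The cocycles are built from the coordinates on $G$ and the carries of their addition, by the three rules \eqref{odd}--\eqref{even2}, applied once per level. The key is a \emph{multiplicative} chain map from $B^nG$ to a small complex, defined over $\Z$ by finite sums. The same rules give simplicial cocycles (Proposition \ref{simp}), as needed for Dijkgraaf--Witten theories of higher form fields. They also give all the braidings of any given cocycle (Proposition \ref{braid}). For groups that are not finitely generated we do not obtain an irredundant list. We do show that every class with divisible coefficients has a multilinear representative, and that divisibility cannot be dropped (Proposition \ref{arb}).

Section 2 constructs the small complex and the chain map. Section 3 contains the cocycle formulae, and Section 4 the braidings.

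\section{The tensor complex and a chain map}
As in \cite{hly,hwy}, we find the cocycles of a small complex and pull them back. Since the bar construction has to be iterated, all our maps must respect products.

By an \emph{algebra} we mean a nonnegatively graded, graded commutative, augmented differential ring whose additive group is free. The bar construction $BR$ of an algebra $R$ is spanned by the words $[u_1|\cdots|u_l]$ with letters in the augmentation ideal. Such a word has length $l$ and degree $\epsilon_l$, where $\epsilon_i=\sum_{j\le i}(|u_j|+1)$, and
\[
\partial[u_1|\cdots|u_l]=-\sum_{i=1}^l(-1)^{\epsilon_{i-1}}[\cdots|\partial u_i|\cdots]+\sum_{i=1}^{l-1}(-1)^{\epsilon_i}[\cdots|u_iu_{i+1}|\cdots].
\]
We put $B^nG=B^n(\Z G)$ and write $g$ for the letter $g-1$. The following facts are classical \cite{em1,em2}.
\begin{itemize}
\item[(B1)] $BR$ is an algebra under the shuffle product and a differential coalgebra under deconcatenation $\Delta$. The product is a coalgebra map. The functor $B$ preserves quasi-isomorphisms.
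\item[(B2)] For morphisms of algebras $\theta_i:BR\to R_i$, the map $\theta_1\smile\cdots\smile\theta_l=(\theta_1\otimes\cdots\otimes\theta_l)\Delta^{(l)}$ is a morphism of algebras. If $R=\bigotimes R_i$ with projections $\pi_i$, then $B\pi_1\smile\cdots\smile B\pi_l$ is a quasi-isomorphism (Eilenberg--Zilber).
\end{itemize}
We shall use infinite tensor products, but only finitely many factors will matter in any bounded range of degrees.

Cochains on $BR$ are multiplied by
\begin{equation}\label{cup}
(fg)[u_1|\cdots|u_l]=\sum_{i=0}^lf[u_1|\cdots|u_i]\,g[u_{i+1}|\cdots|u_l].
\end{equation}
With $\delta f=f\circ\partial$ one has $\delta(fg)=(\delta f)g+(-1)^{|f|}f\,\delta g$. For a cochain $f$ on $R$, let $sf$ be the cochain on $BR$ with $(sf)[u]=f(u)$ that vanishes on words of length $\ne1$. A star denotes the dual basis.

\subsection{The tensor complex}
Let $r\ge1$ and let $h>1$ be a power of a prime $p$. Write $k_p$ for the largest power of $p$ dividing $k$. Take the free graded commutative $\Q$-algebra on $a$ of degree $r$ and $b$ of degree $r+1$, with $\partial b=ha$. Let $E(h,r)$ be the lattice with basis $1,a_k,b_k$ $(k\ge1)$, where
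\[
\begin{array}{llll}
r\text{ odd}:&a_k=ab^{k-1}/(k-1)!,&b_k=b^k/k!,&e_k=h;\\[2pt]
r\text{ even}:&a_k=a^k/k!,&b_k=k_p\,ba^{k-1}/k!,&e_k=hk_p.
\end{array}
\]
Then $\partial b_k=e_ka_k$, and we call $e_k$ the \emph{modulus} of $a_k$ and of $b_k$. The lattice is closed under products. The only case that is not obvious is $b_ka_l=\frac{k_p}{(k+l)_p}\binom{k+l}{l}b_{k+l}$ for even $r$. This coefficient lies in $\Z[1/p]$, and it is $p$-integral because $\frac k{k+l}\binom{k+l}l$ is an integer.

We also allow $h=0$, and then omit $b$ and put $e_k=0$. Thus $E(0,r)$ has basis $1,a_1$ for odd $r$ and basis $1,a_1,a_2,\dots$ for even $r$. Apart from the factor $k_p/k$ in the even case, the $E(h,r)$ are Cartan's elementary complexes \cite{ca}. We write $w$ for the even and $v$ for the odd generator among $a,b$, when present, and put $\gamma_k=w^k/k!$.

The pair $(h,r)$ has the following \emph{successors}, labelled by integers $q$.
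\begin{itemize}
\item The successor with label $q=1$ is $(h,r+1)$.
\item If $w$ is present, then for each prime $p$ dividing $h$ and each $q=p^j$ with $j\ge1$, the successor with label $q$ is $(p,\,q|w|+1)$. Here every prime divides $0$.
\end{itemize}

Until \S\ref{secarb}, let $G=\langle g_1\rangle\times\cdots\times\langle g_N\rangle$, where $\langle g_i\rangle\cong\Z/m_i\Z$ and each $m_i$ is a prime power or $0$. Put $I_1=\{1,\dots,N\}$ and $(h_i,r_i)=(m_i,1)$. Let $I_{n+1}$ be the set of pairs $\beta=(\alpha,q)$, where $\alpha\in I_n$ and $q$ labels a successor of $(h_\alpha,r_\alpha)$, and let $(h_\beta,r_\beta)$ be that successor. Order $I_n$ lexicographically. The \emph{tensor complex} of level $n$ is
\[
X_n=\bigotimes_{\alpha\in I_n}E_\alpha,\qquad E_\alpha=E(h_\alpha,r_\alpha).
\]
It has finite rank in each degree. A \emph{monomial} $\mu$ is a tensor product of basis elements, almost all equal to $1$; the others are its \emph{factors}. Let $e(\mu)$ be the greatest common divisor of their moduli. If $e(\mu)>1$, then the nonzero moduli are powers of one prime and $e(\mu)$ is the least of them. In this case the first factor of modulus $e(\mu)$ is the \emph{pivot}. Call $\mu$ \emph{admissible} if $e(\mu)=0$, or if $e(\mu)>1$ and the pivot is some $a_k$. This extends the normalization used in \cite{hwy}.

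\begin{lemma}\label{small}
The complex $\Hom(X_n,\Z)$ is the direct sum of a contractible complex and of one subcomplex for each admissible monomial $\mu$. This subcomplex is $\Z\mu^*$ if $e(\mu)=0$. Otherwise it has the basis $\mu^*,\ \delta\mu^*/e(\mu)$.
\end{lemma}
\begin{proof}
Fix the set of $\alpha$ at which there is a factor, and the subscript $k$ of each factor. The monomials with these data span a direct summand $C$ of $X_n$, and they all have the same $e=e(\mu)$. If $e=0$, then $C=\Z\mu$. Multiplication by each modulus is null-homotopic on $C$, so $C$ is contractible if $e=1$.

Let $e>1$. For admissible $\mu$, let $\mu^+$ be obtained by changing the pivot $a_k$ to $b_k$. Then $\mu\mapsto\mu^+$ is a bijection onto the inadmissible monomials of $C$. Since $e$ divides every modulus, $\delta\mu^*/e$ is $\pm(\mu^+)^*$ plus an integral combination of duals of admissible monomials. Hence the $\mu^*$ and the $\delta\mu^*/e$ form a basis of $\Hom(C,\Z)$.
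\end{proof}

\subsection{A chain map}
Call a cochain on $BR$ \emph{primitive} if it vanishes on the empty word and on products of two nonempty words. Every $sf$ is primitive, and so is the coboundary of a primitive cochain.

\begin{lemma}\label{maps}
\emph{(1)} Let $\lambda,\kappa$ be integral cochains on $BR$, with $\lambda$ primitive of odd degree $r$ and $\delta\lambda=h\kappa$. If $h=0$, take $\kappa=0$. Then there is a morphism of algebras $BR\to E(h,r)$ in which $a_k$ and $b_k$ have the coefficients $\lambda\kappa^{k-1}$ and $\kappa^k$.

\emph{(2)} Let $r$ be odd. On $BE(h,r)$ put $x_k=sa_k^*$, $y_k=sb_k^*$, $U_0=1$ and
\begin{equation}\label{UV}
U_k=\sum_{j=1}^k\binom{k-1}{j-1}h^{j-1}x_jU_{k-j},\qquad
V_k=-\sum_{j=1}^k\binom kj\frac{h^{j-1}}{k_p}\,y_jU_{k-j}.
\end{equation}
Then there is a morphism of algebras $BE(h,r)\to E(h,r+1)$ in which $a_k$ and $b_k$ have the coefficients $U_k$ and $V_k$. If $h=0$, then $U_k=x_1^k$, there is no $V_k$, and the morphism is bijective.
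\end{lemma}
\begin{proof}
We begin with a general remark. Let $L(t)$ and $\Lambda(t)$ be power series whose coefficients are primitive rational cochains, even for $L$ and odd for $\Lambda$. Define $U(t)$ by $U'=LU$ and $U(0)=1$, and put $W=\Lambda U$. By (B1), pulling back along the product $m:BR\otimes BR\to BR$ is a ring homomorphism on cochains. It sends a primitive $f$ to $f\otimes1+1\otimes f$. Hence $m^*U$ and $U\otimes U$ solve the same initial value problem, and therefore
\[
m^*U=U\otimes U,\qquad m^*W=W\otimes U+U\otimes W.
\]
Since $v^2=0$, this says that the map $U(w)+vW(w)$ is multiplicative.

(1) The remark with $L=\kappa$ and $\Lambda=\lambda$ shows that the map is multiplicative. It is a chain map because $\delta\kappa=0$ and $\delta(\lambda\kappa^{k-1})=h\kappa^k$.

(2) If $h=0$, the words $[a|\cdots|a]$ form a basis and multiply as divided powers, so the assertion is clear. Let $h\ne0$. The coefficient
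\begin{equation}\label{coef}
\binom kj\frac{h^{j-1}}{k_p}=\frac k{k_p}\binom{k-1}{j-1}\frac{h^{j-1}}j
\end{equation}
lies in $\Z[1/p]$ by the left side and is $p$-integral by the right side. So $V_k$ is integral. Put
\[
x(t)=\sum_{k\ge1}x_k\frac{t^{k-1}}{(k-1)!},\qquad y(t)=\sum_{k\ge1}y_k\frac{t^k}{k!},\qquad U(t)=\sum_{k\ge0}U_k\frac{t^k}{k!}.
\]
From $\partial b_k=ha_k$ and $a_ib_j=\binom{i+j-1}ja_{i+j}$ we get $\delta x=-hy'+xy-yx$. Thus $\tilde x(t)=x(ht)$ and $\tilde y(t)=y(ht)$ satisfy
\[
\delta\tilde x=-\tilde y'+\tilde x\tilde y-\tilde y\tilde x,
\]
while \eqref{UV} says that $U'=\tilde xU$. For $D=\delta U+\tilde yU$ we find
\[
D'=(\delta\tilde x)U+\tilde x\,\delta U+\tilde y'U+\tilde y\tilde xU=\tilde xD,\qquad D(0)=0.
\]
So $D=0$. Comparing coefficients gives $\delta U_k=hk_pV_k$, and hence $\delta V_k=0$. This is the chain map condition. Finally, the map equals $U(w)+vW(w)$ with $W=-(\tilde y/ht)U$, so it is multiplicative by the remark.
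\end{proof}

Let $E=E(h,r)$, and let $E_q=E(h_q,r_q)$ correspond to the successor with label $q$. We define a morphism $\rho_q:BE\to E_q$. If $r$ is odd and $q=1$, take the morphism of Lemma \ref{maps}(2). In all other cases $r_q$ is odd. We put $\lambda_q=s\gamma_q^*$ and compute
\begin{equation}\label{dl}
\delta\lambda_q=-\sum_{0<i<q}\binom qi\,s\gamma_i^*\,s\gamma_{q-i}^*-hq\,sb_q^*,
\end{equation}
where the last term occurs only if $r$ is even and $h\ne0$. This has the form $h_q\kappa_q$ with $\kappa_q$ integral, and we let $\rho_q$ be the morphism of Lemma \ref{maps}(1).

\begin{lemma}\label{step}
The product $P:BE\to\bigotimes_qE_q$ of the $\rho_q$ in the sense of \emph{(B2)} is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The case $h=0$, $r$ odd is in Lemma \ref{maps}, so assume that $w$ is present. Both complexes have finite rank in each degree. It therefore suffices to work modulo an arbitrary prime $p$.

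If $p\nmid h'$, then the augmentation $E(h',r')\otimes\F_p\to\F_p$ is a quasi-isomorphism. So for $p\nmid h$ both sides have the homology of $\F_p$. For $p\mid h$ we may discard the factors $E_q$ in which $q$ is not a power of $p$. The remaining target has zero differential modulo $p$. We must show that its dual basis pulls back to a basis of $H=\H^*(BE;\F_p)$.

\textbf{Step 1: a basis of $H$.} The algebra $E\otimes\F_p$ has zero differential. It is the tensor product of the exterior algebra on $v$ (absent if $h=0$) and the truncated algebras $\F_p[\gamma_{p^j}]/(\gamma_{p^j}^p)$, $j\ge0$. So $H$ is graded by length, and it is the tensor product of the Ext algebras of these factors. The exterior factor gives a polynomial algebra on the class $\varepsilon$ of $sv^*$. The $j$-th truncated factor gives an algebra with basis $\xi_j^i\eta_j^k$, where $i\in\{0,1\}$ and $k\ge0$. Here $\xi_j$ has length $1$ and weight $p^j$, and $\eta_j$ has length $2$ and weight $p^{j+1}$, where $\gamma_k$ has weight $k$. For $p=2$ one has $\eta_j=\xi_j^2$. All these generators commute up to sign, and the monomials
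\begin{equation}\label{basis}
\varepsilon^l\prod_{j\ge0}\xi_j^{i_j}\eta_j^{k_j}\qquad(i_j\in\{0,1\})
\end{equation}
form a basis of $H$. We may take $\xi_j$ to be the class of $s\gamma_{p^j}^*$.

\textbf{Step 2: the factors with $q=p^j>1$.} Modulo $p$, the last term of \eqref{dl} does not contribute to $\kappa_q$. So $\kappa_q$ is pulled back from the divided power algebra on $w$, and it has length $2$ and weight $p^j$. A sum of two distinct powers of $p$ is not a power of $p$, so the class of $\kappa_q$ is a multiple of $\eta_{j-1}$. It is nonzero, because its value on the mod $p$ cycle $[\gamma_{q/p}|\gamma_{q-q/p}]$ is $-\frac1p\binom q{q/p}\not\equiv0$. Hence, up to nonzero scalars, the dual basis of $E_q$ pulls back to the classes $\xi_j^i\eta_{j-1}^k$, each occurring once.

\textbf{Step 3: the factor with $q=1$.} If $r$ is even, then $\lambda_1=s\gamma_1^*$ and, for $h\neq0$, $\kappa_1=-sv^*$. We obtain the classes $\pm\xi_0^i\varepsilon^l$. If $r$ is odd, then $U_k\equiv x_1^k$. The coefficient \eqref{coef} is prime to $p$ for $j=1$, and it is divisible by $p$ for $j>1$ unless $h=j=2$. So $U_k$ gives $\varepsilon^k$, and $V_k$ gives a nonzero multiple of $\xi_0\varepsilon^{k-1}$ plus a class of smaller length.

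The pullback of a tensor product of dual basis elements is the product \eqref{cup} of their pullbacks. By Steps 2 and 3 we obtain each monomial \eqref{basis} exactly once, up to a nonzero scalar and terms of smaller length. These classes form a basis of $H$.
\end{proof}

For $g\in G$ write $g=\prod g_i^{\lambda_i(g)}$, with $0\le\lambda_i(g)<m_i$ if $m_i\ne0$. Regard $\lambda_i$ as a cochain of degree one on $B^1G$. Then $\delta\lambda_i=m_i\kappa_i$, where
\[
\kappa_i[g|g']=\Big\lfloor\frac{\lambda_i(g)+\lambda_i(g')}{m_i}\Big\rfloor\qquad(\kappa_i=0\text{ if }m_i=0).
\]
Lemma \ref{maps}(1) gives morphisms $\theta_i:B^1G\to E_i$. Define $\theta_{(\alpha,q)}=\rho_q\circ B\theta_\alpha$, and let
\[
F_n:B^nG\To X_n
\]
be the $\smile$-product of the morphisms $\theta_\alpha:B^nG\to E_\alpha$, $\alpha\in I_n$.

\begin{proposition}\label{chain}
For every $n\ge1$, the map $F_n$ is a quasi-isomorphism of algebras.
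\end{proposition}
\begin{proof}
For $n=1$, (B2) reduces us to a cyclic group $\langle g\rangle\cong\Z/m\Z$. If $m=0$, then $F_1[g]=a_1$, which suffices. If $m\ne0$, both complexes have homology $\Z/m\Z$ in odd degrees and $0$ in positive even degrees. The standard cycle $\sum_{i_1,\dots,i_{k-1}}[g|g^{i_1}|g|\cdots|g^{i_{k-1}}|g]$ is sent to the generator $a_k$. So $F_1$ is onto in homology, hence bijective.

The composite of $F_n$ with the projection $X_n\to E_\alpha$ is $\theta_\alpha$. Since $B$ takes morphisms of algebras to maps of coalgebras, $F_{n+1}$ is the composite
\[
B(B^nG)\xrightarrow{\ BF_n\ }BX_n\To\bigotimes_{\alpha\in I_n}BE_\alpha\xrightarrow{\ \otimes P\ }X_{n+1}.
\]
These three maps are quasi-isomorphisms of algebras, by induction and (B1), by (B2), and by Lemma \ref{step}.
\end{proof}

If $G$ is a finite $p$-group, then $X_n\otimes\F_p$ has zero differential. In this case no free complex of smaller rank in any degree can replace $X_n$.

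\section{Monoidal structures and normalized cocycles}
\subsection{Normalized cocycles}
For $\alpha\in I_n$, let $\phi_{\alpha,k}$, $\psi_{\alpha,k}$ and $\chi_{\alpha,k}$ be the coefficients of $a_k$, $b_k$ and $\gamma_k$ in $\theta_\alpha$. Thus $\chi=\psi$ if $r_\alpha$ is odd and $\chi=\phi$ if $r_\alpha$ is even. We put $\phi_{\alpha,0}=1$, and we read the coefficient of an absent basis element as $0$. The definitions of Section 2 amount to the following rules for these integral cochains.

If $r_\beta$ is odd, then
\begin{equation}\label{odd}
\phi_{\beta,k}=\lambda_\beta\kappa_\beta^{k-1},\qquad\psi_{\beta,k}=\kappa_\beta^k.
\end{equation}
At level one, $\lambda_i$ and $\kappa_i$ are the coordinate and the carry. For $\beta=(\alpha,q)$ they are
\[
\lambda_\beta=s\chi_{\alpha,q},\qquad
\kappa_\beta=-\sum_{0<i<q}\frac1{h_\beta}\binom qi\,s\chi_{\alpha,i}\,s\chi_{\alpha,q-i}-\frac{h_\alpha q}{h_\beta}\,s\psi_{\alpha,q}.
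\]
The last term occurs only for even $r_\alpha$, and $\kappa_\beta=0$ if $h_\beta=0$.

If $r_\beta$ is even, then $\beta=(\alpha,1)$ with $r_\alpha$ odd. With $h=h_\alpha$ and all $k_i\ge1$,
\begin{align}
\phi_{\beta,k}&=\sum_{k_1+\cdots+k_l=k}h^{k-l}\prod_{i=1}^l\binom{k_i+\cdots+k_l-1}{k_i-1}\ s\phi_{\alpha,k_1}\cdots s\phi_{\alpha,k_l},\label{even1}\\
\psi_{\beta,k}&=-\sum_{j=1}^k\binom kj\frac{h^{j-1}}{k_p}\,s\psi_{\alpha,j}\,\phi_{\beta,k-j}\qquad(h\ne0).\label{even2}
\end{align}

For a monomial $\mu$ of $X_n$, replace each factor $a_k\in E_\alpha$ by $\phi_{\alpha,k}$ and each factor $b_k\in E_\alpha$ by $\psi_{\alpha,k}$. Let $\Phi_\mu$ be the product \eqref{cup} of these cochains, in the order of $I_n$. Its coboundary is given by the Leibniz rule, with $\delta\phi_{\alpha,k}=e_k\psi_{\alpha,k}$ and $\delta\psi_{\alpha,k}=0$.

\begin{proposition}\label{main}
Let $G$ be a finitely generated abelian group, $M$ any abelian group, and $n,d\ge1$. Let $\mu$ run over the admissible monomials of $X_n$ of degree $d$, and $\nu$ over those of degree $d-1$ with $e(\nu)\ne0$. Then the cochains
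\[
\sum_\mu\Phi_\mu\,z_\mu+\sum_\nu\frac{\delta\Phi_\nu}{e(\nu)}\,z'_\nu,
\]
where $z_\mu\in M[e(\mu)]$ and $z'_\nu$ runs over representatives of $M/e(\nu)M$, are normalized cocycles of level $n$ and degree $d$. Each class in $\H^d(K(G,n),M)$ contains exactly one of them.

In particular, let $A_n^d$ be the group of families $\underline z=(z_\mu)$ in $\k^*$ with $z_\mu^{e(\mu)}=1$. Then the cocycles
\begin{equation}\label{omega}
\o_{\underline z}=\prod_\mu z_\mu^{\Phi_\mu},\qquad\underline z\in A_n^d,
\end{equation}
represent each class in $\H^d(K(G,n),\k^*)$ exactly once.
\end{proposition}
\begin{proof}
By construction $\Phi_\mu=\mu^*\circ F_n$. A quasi-isomorphism of free complexes is a homotopy equivalence, so $F_n$ induces an isomorphism in cohomology with any coefficients. Now apply Lemma \ref{small} to $\Hom(X_n,M)=\Hom(X_n,\Z)\otimes M$. For the divisible group $\k^*$ the second sum is absent.
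\end{proof}

For $n=1$ and finite $G$, formula \eqref{omega} is that of \cite{hly,hwy}, up to conventions on the cyclic factors.

\begin{example}\label{ex}
Let $G$ be finite with $m_1\le\cdots\le m_N$, and let $n=2$. In the formulae below $z_{ij}^{\gcd(m_i,m_j)}=1$.

In degree $4$, rule \eqref{even1} gives $\phi_{(i,1),2}=s\lambda_i\,s\lambda_i+m_i\,s(\lambda_i\kappa_i)$. We recover Quinn's formula
\[
\o[[x]|[y]]=\prod_iz_i^{\lambda_i(x)\lambda_i(y)}\prod_{i<j}z_{ij}^{\lambda_i(x)\lambda_j(y)},\qquad
\o[[x|y|z]]=\prod_iz_i^{m_i\lambda_i(x)\kappa_i[y|z]},
\]
where $z_i^{m_i\gcd(2,m_i)}=1$.

Degree $5$ is the case of braided 2-categories. With $z_i^{\gcd(2,m_i)}=1$, the representatives are
\begin{gather*}
\o[[x|y|z|u]]=\prod_iz_i^{\kappa_i[x|y]\kappa_i[z|u]},\\
\o[[x]|[y|z]]=\prod_{i<j}z_{ij}^{-\lambda_i(x)\kappa_j[y|z]},\qquad\o[[x|y]|[z]]=1.
\end{gather*}

In degree $6$, for $G=\Z/m\Z$ with $m$ a power of $3$, the cohomology is cyclic of order $3m$. With $x_k=s(\lambda\kappa^{k-1})$, its generator has exponent $x_1^3+m(x_1x_2+2x_2x_1)+m^2x_3$.
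\end{example}

\subsection{Simplicial cocycles}
In this subsection $G$ is written additively. Let $Y_n$ be the simplicial abelian group whose $k$-simplices are the normalized $G$-valued $n$-cocycles on the standard simplex $\Delta^k$. This is the usual model of $K(G,n)$. Its normalized chain complex $C(Y_n)$ is an algebra under the shuffle product and a coalgebra under the Alexander--Whitney map, and the product is a coalgebra map. Moreover $C(Y_1)=B^1G$. We compare the higher levels by triangulating Adams' cubes of paths \cite{ad}, in the manner of Szczarba \cite{sz}.

Let $Q_k$ be the poset of subsets of $\{0,\dots,k\}$ that contain $0$ and $k$. Its nerve is a $(k-1)$-cube. For a $k$-simplex $c$ of $Y_{n+1}$ and a chain $S_0\subseteq\cdots\subseteq S_n$ in $Q_k$, put
\[
\hat c(S_0,\dots,S_n)=\sum_{0\neq u\in S_n}c(u_0,\dots,u_n,u),\qquad u_j=\max\{i\in S_j:i<u\}.
\]
For a permutation $\pi$ of $\{1,\dots,k-1\}$, let $c_\pi$ be the restriction of $\hat c$ to the maximal chain whose $j$-th term is $\{0,k,\pi(1),\dots,\pi(j)\}$. Define
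\[
\tau(c)=(-1)^{k-1}\sum_\pi\sgn(\pi)\,c_\pi\quad(k\ge2),\qquad\tau(c)=0\quad(k\le1).
\]

\begin{proposition}\label{simp}
For $n\ge1$, the formula for $\tau$ defines a map $C_k(Y_{n+1})\to C_{k-1}(Y_n)$. Proposition \ref{main} holds for simplicial cochains on $Y_n$ if, in \eqref{odd}--\eqref{even2} and in $\Phi_\mu$, products are read as cup products and $sf$ is read as $f\circ\tau$.
\end{proposition}
\begin{proof}
\textbf{Claim 1: $\hat c$ is a normalized cocycle, hence a simplicial map from the nerve of $Q_k$ to $Y_n$.} It vanishes when $S_j=S_{j+1}$. Take a chain $S_0\subseteq\cdots\subseteq S_{n+1}$ and apply $\delta c=0$ to each tuple $(u_0,\dots,u_{n+1},u)$. This shows that the first $n+1$ terms of $\delta\hat c$ add up to
\[
(-1)^n\sum_{0\ne u\in S_{n+1}}\big(c(u_0,\dots,u_n,u)-c(u_0,\dots,u_n,u_{n+1})\big).
\]
The sum telescopes between consecutive elements of $S_n$. The result is $(-1)^n\hat c(S_0,\dots,S_n)$, which cancels the last term of $\delta\hat c$.

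We record three further properties.
\begin{itemize}
\item[(a)] $\hat c$ is additive in $c$.
\item[(b)] On the face $Q_i\times Q_{k-i}$ of subsets containing $i$, the cocycle $\hat c$ is the sum of those attached to the front face $c|_{[0,i]}$ and the back face $c|_{[i,k]}$.
\item[(c)] For a monotone map $f$ preserving the end points, $\widehat{f^*c}\,(S_\bullet)=\hat c(fS_\bullet)$.
\end{itemize}
The first two are immediate. For (c), a nonzero term on the left needs $f(u_n)<f(u)$. Then $u$ is the least element of $S_n$ in its fibre, and $f(u_j)$ is the largest element of $fS_j$ below $f(u)$.

\textbf{Claim 2: $\tau$ vanishes on degenerate simplices and on products of simplices of positive dimension.} For degenerate $c$, the map $\hat c$ factors through $Q_{k-1}$ by (c). For a simplex occurring in the product of an $i$-simplex and a $(k-i)$-simplex, it factors through $Q_i\times Q_{k-i}$ by (a) and (c). Both posets have dimension $k-2$, so every $c_\pi$ is degenerate.

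\textbf{Claim 3: the coalgebra map $T:C(Y_{n+1})\to BC(Y_n)$ with length one component $\tau$ is a morphism of algebras.} The chain $\sum\sgn(\pi)c_\pi$ is the image of the fundamental chain of the cube. The boundary of the cube is the sum over $0<i<k$ of $(-1)^{i-1}$ times the face $\{i\in S\}$ minus the face $\{i\notin S\}$. By (b) and (c), this gives
\[
\tau(\partial c)=-\partial\tau(c)+\sum_{i=2}^{k-2}(-1)^i\,\tau(c|_{[0,i]})\,\tau(c|_{[i,k]}).
\]
Here the faces $\{1\in S\}$ and $\{k-1\in S\}$ supply the two outer terms of $\partial c$. This identity says that $T$ is a chain map. Writing $m$ for the products, $T\circ m$ and $m\circ(T\otimes T)$ are coalgebra maps to a tensor coalgebra. By Claim 2 they have the same length one component, so they are equal.

\textbf{Claim 4: $T$ is a quasi-isomorphism.} For a Kan complex $Y$ with one vertex, let $\mathfrak CY$ be the simplicial monoid of endomorphisms in its rigidification. We use two known results: $\mathfrak CY$ has the homotopy type of the loop space of $Y$ \cite[\S2.2]{lu}, and triangulation of the cubes gives a quasi-isomorphism of differential rings from the cobar construction $\Omega C(Y)$ to $C(\mathfrak CY)$ \cite{rz}.

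By (b) and (c), the maps $\hat c$ define a morphism of monoids $\mathfrak CY_{n+1}\to Y_n$. Both sides are spaces $K(G,n)$. Let $c$ be the $(n+1)$-simplex with value $g$. Then $c_{\rm id}$ is the $n$-simplex with value $g$, and the other $c_\pi$ are degenerate. So the morphism is bijective on $\H_n$, and is a weak equivalence. Consequently $\tau$ induces a quasi-isomorphism $\Omega C(Y_{n+1})\to C(Y_n)$. Apply the bar construction and compose with the unit $C(Y_{n+1})\to B\Omega C(Y_{n+1})$, which is a quasi-isomorphism. The composite is $T$.

Now put $T_1={\rm id}$ and $T_{n+1}=BT_n\circ T$. By induction, $T_n:C(Y_n)\to B^nG$ is a quasi-isomorphism of algebras and a map of coalgebras. So $T_n^*$ turns \eqref{cup} into the cup product, and $T_{n+1}^*(sf)=(T_n^*f)\circ\tau$. Pulling back the cocycles of Proposition \ref{main} completes the proof.
\end{proof}

\subsection{Arbitrary abelian groups}\label{secarb}
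In this subsection $G$ is any abelian group. Choose a presentation $0\to V_1\to V_0\to G\to1$ with $V_0$ free, and a lifting $g\mapsto\tilde g\in V_0$ with $\tilde1=0$. Put $L(g,g')=\tilde g+\widetilde{g'}-\widetilde{gg'}\in V_1$. Let $S=\Z\oplus V_0\oplus V_1$ be the square zero algebra with $V_i$ in degree $i$, whose differential is minus the inclusion. Let $\Theta:B^1G\to BS$ be the coalgebra map whose length one component is
\[
[g]\mapsto[\tilde g],\qquad[g|g']\mapsto[L(g,g')],
\]
and zero on longer words. It is a chain map because $L$ is a 2-cocycle. It is multiplicative because $L$ is symmetric, by the argument of Claim 3 above. We call the pullback of a cocycle along $\Theta_n=B^{n-1}\Theta:B^nG\to B^nS$ a \emph{multilinear cocycle}. Its values are sums of multilinear forms evaluated at lifts $\tilde g$ and carries $L(g,g')$.

The following result carries the type of formula found in \cite{br} for $(n,d)=(2,4)$ to all levels and degrees. At level one, compare Breen's description of $\H_*(G)$ \cite{breen}.

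\begin{proposition}\label{arb}
If $M$ is divisible or $G$ is finitely generated, then every class in $\H^d(K(G,n),M)$ contains a multilinear cocycle. Without these hypotheses the statement fails for $(n,d)=(1,2)$.
\end{proposition}
\begin{proof}
One possible choice is $V_0=J$, $V_1=J^2$ and $\tilde g=g-1$, where $J$ is the augmentation ideal of $\Z G$. It maps to any other choice by $g-1\mapsto\tilde g$. The resulting map of algebras $S$ is a quasi-isomorphism compatible with $\Theta$. So, up to homotopy equivalence, $\Theta_n$ does not depend on the choices.

Let $G$ be finitely generated, and take $V_0=\Z^N$ and $\tilde g=(\lambda_i(g))_i$. The $i$-th coordinate on $V_0$ gives a primitive cochain on $BS$. Its coboundary is divisible by $m_i$, and it pulls back to $\lambda_i$. By Lemma \ref{maps}(1), $F_1=F'\circ\Theta$ for a morphism of algebras $F':BS\to X_1$. Since $B^{n-1}F_1$ is a homotopy equivalence, $\Theta_n$ has a left homotopy inverse. This settles the finitely generated case.

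For the choice $J$, the map $\Theta_n$ is the union of the corresponding maps for the finitely generated subgroups of $G$. So $\Theta_n$ is injective in homology for every $G$. If $M$ is divisible, then $\H^d(-,M)=\Hom(\H_d(-),M)$, and $\Theta_n^*$ is onto.

For the last assertion, divide the odd primes into three infinite sets $\mathcal P_1,\mathcal P_2,\mathcal P_3$. Put $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=v_1+v_2$. Let $G\subset\Q^2$ be generated by the $v_i/p$ with $p\in\mathcal P_i$, and let $M\subset\Q$ consist of the fractions with odd squarefree denominator. The determinant is an alternating form $G\times G\to M$. By the universal coefficient theorem it is the commutator form of a class in $\H^2(G,M)$. The commutator form of a multilinear 2-cocycle is $f(g,g')-f(g',g)$ for a bilinear form $f:G\times G\to M$. Now $f(v_i,v_i)\in p^2M$ for all $p\in\mathcal P_i$, so $f(v_i,v_i)=0$ for $i=1,2,3$. Hence $f(v_2,v_1)=-f(v_1,v_2)$. If the class had a multilinear representative, we would get $1=2f(v_1,v_2)$, which is impossible in $M$.
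\end{proof}

\section{Braided structures}
\subsection{Braidings of a cocycle}
We return to finitely generated $G$, take $M=\k^*$, and assume $d\ge2$. For a cochain $\Omega$ of level $n+1$, define a cochain of level $n$ by $(\sigma\Omega)(c)=\Omega[c]$. In positive degrees and in additive notation, $\sigma s={\rm id}$ and $\sigma\delta=-\delta\sigma$.

A \emph{braiding} of a cocycle $\o$ of level $n$ and degree $d$ is a cocycle $\Omega$ of level $n+1$ and degree $d+1$ with $\sigma\Omega=\o$. Two braidings are \emph{equivalent} if their quotient is $\delta\eta$ for some $\eta$ with $\sigma\eta=1$.

For $(n,d)=(1,3)$, put $\R(x,y)=\Omega[[x]|[y]]$. The cocycle conditions on $[[x|y]|[z]]$ and $[[x]|[y|z]]$ are the hexagon identities \cite[(4.1), (4.2)]{hly}. So braidings are the quasi-bicharacters with respect to $\o$. In this case equivalence is equality, since all words of degree $3$ in $B^2G$ have length one.

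Multiplication by $\delta s\xi$ matches the braidings of $\o$ with those of $\o/\delta\xi$. By Proposition \ref{main}, we may therefore assume that $\o=\o_{\underline z}$.

\subsection{The classification}
Write $z_{\alpha,k}$ for the parameter of the monomial whose only factor is $a_k\in E_\alpha$. Define a homomorphism $\Sigma:A_{n+1}^{d+1}\to A_n^d$ by
\[
(\Sigma\underline w)_{\alpha,k}=\begin{cases}
(w_{(\alpha,1),k})^{h_\alpha^{k-1}}&\text{if $r_\alpha$ is odd},\\
w_{(\alpha,k),1}&\text{if $r_\alpha$ is even and }(\alpha,k)\in I_{n+1},
\end{cases}
\]
with $0^0=1$ and all other coordinates equal to $1$. For $\underline w\in A_{n+1}^{d+1}$, put
\[
\tilde\o_{\underline w}=\o_{\underline w}\prod_{\alpha,q}v_{\alpha,q}^{\,\delta s\phi_{\alpha,q}}.
\]
The product is over the $(\alpha,q)\in I_{n+1}$ with $r_\alpha$ odd, $q>1$ and $r_{(\alpha,q)}=d+1$, and $v_{\alpha,q}$ is a chosen $h_\alpha$-th root of $w_{(\alpha,q),1}$.

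\begin{lemma}\label{susp}
$\sigma\tilde\o_{\underline w}=\o_{\Sigma\underline w}$.
\end{lemma}
\begin{proof}
A product of two cochains of positive degree vanishes on words of length one. So only monomials with a single factor contribute to $\sigma\o_{\underline w}$. If $r_\beta$ is even and $\beta=(\alpha,1)$, then \eqref{even1} gives $\sigma\phi_{\beta,k}=h_\alpha^{k-1}\phi_{\alpha,k}$. If $r_\beta$ is odd and $\beta=(\alpha,q)$, then \eqref{odd} gives $\sigma\phi_{\beta,k}=0$ for $k>1$ and $\sigma\phi_{\beta,1}=\chi_{\alpha,q}$. For even $r_\alpha$, this is $\phi_{\alpha,q}$. For odd $r_\alpha$ it is $\psi_{\alpha,q}$, and its contribution is cancelled by $\sigma\delta s\phi_{\alpha,q}=-h_\alpha\psi_{\alpha,q}$.
\end{proof}

The existence criterion below concerns only the suspension map in cohomology, so it can also be read from the computations of \cite{mo,mr}. Our addition is the list of the braidings themselves. For $(n,d)=(1,3)$ it is the classification of \cite{hly,hwy}.

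\begin{proposition}\label{braid}
The cocycle $\o_{\underline z}$, $\underline z\in A_n^d$, has a braiding if and only if all its parameters equal $1$, with the following possible exceptions:
\begin{itemize}
\item[(i)] the parameters $z_{\alpha,1}$, which are arbitrary;
\item[(ii)] the $z_{\alpha,p^j}$ with $r_\alpha$ even, $p\mid h_\alpha$ and $j\ge1$, which may be any $p$-th roots of unity;
\item[(iii)] the $z_{\alpha,2}$ with $r_\alpha$ odd and $h_\alpha$ a power of $2$, which may be $\pm1$.
\end{itemize}
In that case every braiding of $\o_{\underline z}$ is equivalent to exactly one of the cocycles
\[
\tilde\o_{\underline w}\cdot\delta s\o_{\underline u},
\]
where $\underline w\in\Sigma^{-1}(\underline z)$ and $\underline u$ runs over representatives of $A_n^{d-1}/\Sigma A_{n+1}^d$.
\end{proposition}
\begin{proof}
We first check that the conditions describe the image of $\Sigma$. Its coordinates depend on distinct coordinates of $\underline w$, so they can be examined separately. Even $r_\alpha$ gives (i) and (ii), and $h_\alpha=0$ with odd $r_\alpha$ gives only (i). Let $r_\alpha$ be odd and $h=h_\alpha\ne0$. We need the image of the $hk_p$-th roots of unity under the $h^{k-1}$-th power. For $k=1$ it consists of all $h$-th roots of unity. For $k=2$ it is $\{\pm1\}$ if $p=2$, and trivial otherwise. For $k\ge3$ it is trivial, because $k_p$ divides $p^{k-2}$.

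``$\Leftarrow$''. If $\Sigma\underline w=\underline z$, then the listed cocycles are braidings of $\o_{\underline z}$, by Lemma \ref{susp} and $\sigma\delta s\o_{\underline u}=(\delta\o_{\underline u})^{-1}=1$.

``$\Rightarrow$''. Let $\Omega$ be a braiding. By Proposition \ref{main}, $\Omega=\tilde\o_{\underline w}\cdot\delta\eta$ for a unique $\underline w$. Then $\o_{\underline z}=\o_{\Sigma\underline w}/\delta\sigma\eta$. The uniqueness in Proposition \ref{main} gives $\underline z=\Sigma\underline w$, and so $\sigma\eta$ is a cocycle.

The cochain $\eta$ is determined up to a cocycle. By Lemma \ref{susp}, the class of $\sigma\eta$ is thus well defined in $A_n^{d-1}/\Sigma A_{n+1}^d$. This class and $\underline w$ depend only on the equivalence class of $\Omega$, so the listed braidings are pairwise inequivalent. Let $\underline u$ be the chosen representative of the class. Every coboundary of level $n$ is $\sigma$ of a coboundary, so $\sigma\eta=\o_{\underline u}\cdot\sigma\eta'$ for a cocycle $\eta'$. Then $\eta/(\eta'\cdot s\o_{\underline u})$ is killed by $\sigma$, and its coboundary is $\Omega/(\tilde\o_{\underline w}\cdot\delta s\o_{\underline u})$.
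\end{proof}

In particular, nontrivial braided associators occur only for ordinary Gr-categories.

\begin{corollary}
Let $G$ be any abelian group and let $d\ge4$. A normalized group cocycle of degree $d$ on $G$ with values in $\k^*$ has a braiding if and only if it is a coboundary.
\end{corollary}
\begin{proof}
At level one every $r_\alpha$ equals $1$, so the exceptions in Proposition \ref{braid} occur only in degrees $1$ and $3$. This proves the claim for finitely generated $G$. Since $\k^*$ contains $\Q/\Z$ and is divisible, the claim is equivalent to the vanishing of the suspension $\H_d(B^1G)\to\H_{d+1}(B^2G)$. That property passes to filtered unions.
\end{proof}

\end{document}
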